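\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\lb{[\![}
\def\rb{]\!]}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\cF{\mathcal{F}}
\def\si{$\surd$}
\def\pf{\noindent{\it Proof.}\ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Non-standard quantum de Sitter algebras and the null-plane limit in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
The non-standard quantum $so(2,2)$ and $so(3,1)$ contract to the null-plane quantum Poincar\'e algebra in $2+1$ dimensions. We determine how far this picture extends to any space-time dimension $d$. A real triangular deformation with the null-plane limit exists for the anti-de Sitter algebra for all $d$. For the de Sitter algebra it exists if and only if $d=2,3$ or $5$, corresponding to the real numbers, the complex numbers and the quaternions. Twists in closed form, regular in the inverse radius, are given in all these cases. We then allow arbitrary Lie bialgebra structures and find the optimal rate of contraction in terms of the curvature $\lambda$. It is $|\lambda|^{1/2}$ for anti-de Sitter with $d\ge4$ and for de Sitter with $d=5$. It is exactly $\lambda^{1/3}$ for de Sitter with $d=4$ or $d\ge6$. In particular, no null-plane quantum de Sitter algebra in $3+1$ dimensions depends smoothly on the inverse radius.
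\end{abstract}

\section{Introduction}

A quantum deformation of a real semisimple Lie algebra is governed at first order by a classical $r$--matrix. The deformation is called {\it non-standard}, or triangular, when $r$ solves the classical Yang--Baxter equation (CYBE). Ballesteros, Herranz, del Olmo and Santander \cite{BHOS} constructed a non-standard quantum $so(2,2)$ and extended it to a family $g_{(\mu_1,\mu_2,1)}$ of graded contractions. This family contains a ``null-plane'' deformation of the $(2+1)$ Poincar\'e algebra, together with anti-de Sitter and de Sitter versions of it. The same $r$--matrix serves for every value of the curvature.

The flat member of the family was later generalized. The $(3+1)$ case appeared in \cite{Null}, its twist in \cite{Mud1,KLM}, and it is now known in all dimensions as the light-like $\kappa$--Poincar\'e algebra \cite{BP}. Less is known with curvature. The quantum contractions in $2+1$ dimensions are listed in \cite{KLT}. Non-standard deformations of $so(3,2)$ were given in \cite{Her,LLM}. Borowiec, Lukierski and Tolstoy \cite{BLT} showed that such a deformation, read as a $(3+1)$ anti-de Sitter algebra, has the null-plane algebra as its flat limit. The $\kappa$--(A)dS algebras of \cite{BHMN,BGH} have the time-like limit instead. We know of no earlier result on the null-plane limit of de Sitter algebras with $d\ge4$.

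Our purpose is to settle the existence of curved null-plane deformations for every dimension and both signs of the curvature. Section 2 describes the classical family, and Section 3 gives the twists. The method used there is Mudrov's \cite{Mud2}. The anti-de Sitter twists belong to the known type of chains for orthogonal algebras \cite{KLS}, and we write them in a form that is regular at zero curvature. The de Sitter solution for $d=5$ comes from the quaternions.

The main results are Propositions 3 and 4 in Section 4. The first says that no further triangular de Sitter solution exists. The second covers all real Lie bialgebra structures, and gives the exact order of their distance to the null-plane one. Section 5 discusses the kinematical and conformal realizations.

\section{The classical family and its $r$--matrices}

Let $W$ be Minkowski space of dimension $d=m+2$, with basis $e_+,e_-,e_1,\dots,e_m$. The non-zero products are $\la e_+,e_-\ra=1$ and $\la e_i,e_j\ra=\delta_{ij}$. The Lorentz algebra $h$ is spanned by the maps $M_{xy}:w\mapsto x\la y,w\ra-y\la x,w\ra$. Let $p=\{P_x:x\in W\}$. On the fixed vector space $h\oplus p$ we define $g_\lambda$ by the brackets of $h$ and
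\begin{equation}
[M,P_x]=P_{Mx},\qquad [P_x,P_y]=-\lambda M_{xy}.
\end{equation}
This is $so(d,1)$, $iso(d-1,1)$ or $so(d-1,2)$ for $\lambda>0$, $\lambda=0$ or $\lambda<0$. The number $\lambda$ is the curvature, and $\eta=\sqrt{|\lambda|}$ is the inverse radius.

The null-plane basis consists of $K=M_{+-}$, $E_i=M_{+i}$, $F_i=M_{-i}$, $J_{ij}=M_{ij}$, $P_\pm$ and $P_i$. The eigenvalue of $\ad K$, called the {\it weight}, defines a grading with subspaces
\begin{equation}
V_+=\la P_+,E_i\ra,\qquad V_0=\la K,P_i,J_{ij}\ra,\qquad V_-=\la P_-,F_i\ra .
\end{equation}
For $x,y\in\R^m$ one has
\begin{equation}\label{br}
\begin{array}{lll}
[P_x,P_+]=\lambda E_x, & [P_x,E_y]=-\la x,y\ra P_+, & [P_+,F_x]=P_x,\\[2pt]
{}[P_x,P_-]=\lambda F_x, & [P_x,F_y]=-\la x,y\ra P_-, & [P_-,E_x]=P_x,\\[2pt]
{}[P_+,P_-]=-\lambda K, & [E_x,F_y]=-M_{xy}-\la x,y\ra K. &
\end{array}
\end{equation}
For $\lambda=1$ the subalgebra $\la P_i,J_{ij}\ra=so(m+1)$ acts on each of $V_\pm$ by its vector representation.

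An {\it $r$--matrix} is a real $r\in\Lambda^2g_\lambda$ whose Schouten square $\lb r,r\rb$ is invariant. It is triangular if $\lb r,r\rb=0$. Our convention is
\begin{equation}\label{sch}
\lb X\wedge Y,c\rb=X\wedge\ad_Yc-Y\wedge\ad_Xc,\qquad c\in\Lambda^2g_\lambda .
\end{equation}
We write $\lb\ ,\ \rb=\lb\ ,\ \rb_0+\lambda\lb\ ,\ \rb_1$. For $\lambda\ne0$, every Lie bialgebra structure on $g_\lambda$ comes from a unique $r$--matrix. If also $d\ge4$, then $g_\lambda$ is absolutely simple and the condition on $r$ is
\begin{equation}\label{my}
\lb r,r\rb=t\,(\Omega'+\lambda\Omega''),\qquad t\in\R .
\end{equation}
Here $0\ne\Omega'\in\Lambda^2p\wedge h$ and $\Omega''\in\Lambda^3h$ do not depend on $\lambda$.

For $v\in W$ put $r_v=\sum_aM_{ve_a}\wedge P_{e^a}$, where $e^a$ is the dual basis. The null-plane $r$--matrix of $g_0$ is
\begin{equation}
r_0:=r_{e_+}=K\wedge P_++\sum_iE_i\wedge P_i .
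\end{equation}
From (\ref{br}) and (\ref{sch}),
\begin{equation}\label{obs}
\lb r_0,r_0\rb_1=-\sum_{i,j}E_i\wedge E_j\wedge J_{ij}.
\end{equation}
This vanishes only for $d\le3$, which is why the $r$--matrix of \cite{BHOS} needs no curvature correction.

On $g_1$ we use the invariant form with $(P_x,P_y)=\la x,y\ra$, $(h,p)=0$ and $(M_{xy},M_{uv})=\la x,u\ra\la y,v\ra-\la x,v\ra\la y,u\ra$. It turns a bivector into a skew operator $R$, with $X\wedge Y$ acting as $Z\mapsto(Z,X)Y-(Z,Y)X$. Under this rule $r_v$ becomes $\ad P_v$. Equation (\ref{my}) becomes \cite{STS}
\begin{equation}\label{op}
[RX,RY]-R[X,Y]_R=-\tau[X,Y],\qquad [X,Y]_R:=[RX,Y]+[X,RY],
\end{equation}
where $\tau$ is a fixed multiple of $t$.

\section{Non-standard quantum deformations of $Ug_\lambda$}

\subsection{A family of twists}

A {\it twist} is an element $\cF=1+O(z)$ of $(Ug\otimes Ug)[[z]]$, normalized by the counit, such that $\cF_{12}(\Delta_0\otimes\mathrm{id})\cF=\cF_{23}(\mathrm{id}\otimes\Delta_0)\cF$. Here $\Delta_0$ is the primitive coproduct. A twist defines a triangular Hopf algebra with undeformed product and Casimirs \cite{Dr}. Its coproduct and universal $R$--matrix are
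\begin{equation}
\Delta=\cF\Delta_0\cF^{-1},\qquad \mathcal R=\cF_{21}\cF^{-1}.
\end{equation}
The skew part of the first order of $\cF$ solves the CYBE. The next lemma is due to Mudrov \cite{Mud2}. We include a proof to fix conventions.

\begin{lemma}
Let $s,V\subset g$ be subalgebras, with $V$ Abelian and $[s,V]\subset V$. Let $s$ and its formal group act on $V^*$ from the right by $(\pi\cdot X)(Y)=\pi([X,Y])$. Suppose that $\xi([X_a,Y_b])=\delta_{ab}$ for some $\xi\in V^*$ and some bases $X_a$ of $s$ and $Y_a$ of $V$. For $q\in V^*$, define $\gamma(q)$ in the formal group by $\xi\cdot\gamma(q)=\xi+q$. Then the substitution $q(Y)\to1\otimes zY$ turns $\gamma$ into a twist $\cF=1+z\sum X_a\otimes Y_a+O(z^2)$.
\end{lemma}

\pf The map $\gamma\mapsto\xi\cdot\gamma-\xi$ has the identity as its linear part, so $\gamma(q)$ exists and is unique. Let $q_2,q_3$ denote the variable in the second and third tensor factors. Conjugation by $\cF_{23}$ sends $q_2$ to $q_2\cdot\gamma(q_3)$. After cancelling $\cF_{23}$ on the right, the twist equation reads
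$$\gamma(q_2)\gamma(q_3)=\gamma\big(q_2\cdot\gamma(q_3)+q_3\big).$$
Both sides send $\xi$ to $\xi+q_3+q_2\cdot\gamma(q_3)$, so they agree. \qed

The same conjugation gives the coproduct on $V$. In terms of $\pi=\xi+q$ it is
\begin{equation}\label{cop}
\Delta\pi=\pi_{(1)}\cdot\gamma(q_{(2)}).
\end{equation}

\begin{proposition}{\bf (Curved null-plane $r$--matrices)}
Let $A:\R^m\to so(m)=\la J_{ij}\ra$ be linear and satisfy
\begin{equation}\label{curv}
[A_x,A_y]-A_{A_xy-A_yx}=\lambda M_{xy}.
\end{equation}
Then $r_A=r_0+\sum_iE_i\wedge A_{e_i}$ is a triangular $r$--matrix of $g_\lambda$, and Lemma 1 quantizes it. Solutions of (\ref{curv}) are:
\begin{itemize}
\item[(a)] $A=0$, for $m\le1$ and any $\lambda$; and $A_xy=\eta\,x\times y$, for $m=3$ and $\lambda=\eta^2$;
\item[(b)] $A_x=\eta M_{xe_1}$, for any $m\ge1$ and $\lambda=-\eta^2$.
\end{itemize}
\end{proposition}

\pf Put $X_x=-P_x-A_x$. Equation (\ref{curv}) says that $[X_x,X_y]=-X_{A_xy-A_yx}$. Hence $s=\la K,X_i\ra$ is a subalgebra, and $K$ is central in it. Take $V=V_+$ and write $\pi=(\pi_0,\vec\pi)$, with $\pi_0=\pi(P_+)$ and $\pi_i=\pi(E_i)$. By (\ref{br}),
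\begin{equation}\label{act}
\pi\cdot K=\pi,\qquad \pi\cdot X_x=\big(-\lambda\la x,\vec\pi\ra,\ \pi_0x+A_x\vec\pi\big).
\end{equation}
So Lemma 1 applies with $\xi=(1,0)$, and $K\wedge P_++\sum X_i\wedge E_i=r_A$.

For $m\le1$ both sides of (\ref{curv}) vanish. For $m=3$ the left side is the map $w\mapsto-\eta^2(x\times y)\times w=\eta^2M_{xy}w$. In case (b), let $x,y\perp e_1$. Then $A_xy=A_yx$ and $[A_x,A_y]=-\eta^2M_{xy}$. For the pair $(x,e_1)$ we have $A_{e_1}=0$ and $A_xe_1=\eta x$, so the left side is $-\eta^2M_{xe_1}$. \qed

Equation (\ref{curv}) says that $A$ is the Levi-Civita connection of a left-invariant metric of constant curvature $\lambda$ on an $m$--dimensional Lie group. Zakrzewski \cite{Zak} gave a similar reading of the mixed part of Poincar\'e $r$--matrices.

\subsection{Closed form and flat limit}

Put $E^2=\sum E_i^2$ and
$$N=(1+zP_+)^2+\lambda z^2E^2,\qquad \Pi=1+z(P_++\eta E_1).$$

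\begin{proposition}{\bf (The non-standard quantization of $g_\lambda$)}
In case (a) the twist is
\begin{equation}\label{Fa}
\begin{gathered}
\cF=\exp\big(\tfrac12K\otimes\log N\big)\exp\Big(\sum_iX_i\otimes\sigma_i\Big),\\
\sigma_i=\sum_{n\ge0}\frac{(-\lambda E^2)^n\,z^{2n+1}E_i}{(2n+1)(1+zP_+)^{2n+1}} .
\end{gathered}
\end{equation}
In case (b) it is
\begin{equation}\label{Fb}
\cF=\exp\big(\tfrac12K\otimes\log N\big)\exp\Big(X_1\otimes\frac1\eta\log\frac{\Pi}{\sqrt N}\Big)\exp\Big(\sum_{i\ge2}X_i\otimes\frac{zE_i}{\Pi}\Big).
\end{equation}
Each coefficient of $z$ is polynomial in $\eta$ (in $\lambda$, for case (a) with $m\le1$). At $\eta=0$ these twists give the null-plane quantum Poincar\'e algebra.
\end{proposition}

\pf (a) Give $\R\oplus\R^m$ the unit $(1,0)$ and the product $xy=-\lambda\la x,y\ra+A_xy$. This product is associative. That is clear for $m\le1$. For $m=3$ and $\eta\ne0$, the map $x\mapsto\eta x$ identifies the algebra with the quaternions. By (\ref{act}), $\pi\cdot X_x=x\pi$, so $\xi\cdot\exp(\sigma_0K+X_\sigma)=e^{\sigma_0+\sigma}$. Thus $\sigma_0+\sigma$ is the logarithm of
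\begin{equation}\label{Q}
Q=1+zP_++z\sum_iE_i\,e_i .
\end{equation}
Its scalar and vector parts are $\frac12\log N$ and $(\sigma_i)$.

(b) By (\ref{act}), all the $X_i$ preserve $\pi_0^2-\eta^2\vec\pi^{\,2}$. Put $\pi_+=\pi_0+\eta\pi_1$. The flow of $X_1$ for time $u$ multiplies $\pi_+$ by $e^{\eta u}$ and fixes $\pi_i$ for $i\ge2$. The flow of $\sum_{i\ge2}u_iX_i$ for unit time fixes $\pi_+$ and adds $u_i\pi_+$ to $\pi_i$. Therefore $\exp(u_0K)\exp(u_1X_1)\exp(\sum_{i\geq2}u_iX_i)$ sends $\xi$ to the point with
$$\pi_0^2-\eta^2\vec\pi^{\,2}=e^{2u_0},\qquad \pi_+=e^{u_0+\eta u_1},\qquad \pi_i=u_i\pi_+ .$$
Solving for the $u$'s gives (\ref{Fb}). Since $\Pi=\sqrt N$ at $\eta=0$, there is no pole.

At $\eta=0$ both formulas become $\cF_0$ below. The usual null-plane twist \cite{Mud1,KLM}, in the form recorded in \cite{JMP}, is $\cF_0'$:
$$\cF_0=e^{K\otimes\log(1+zP_+)}e^{-\sum P_i\otimes\frac{zE_i}{1+zP_+}},\qquad
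\cF_0'=e^{K\otimes\log(1+zP_+)}e^{\sum E_i\otimes\frac{zP_i}{1+zP_+}} .$$
Both live on $a=\la K,P_+,P_i,E_i\ra$. Grade $a$ by the weight and by the number of $P$'s. The coefficient of $z^n$ in either twist has bidegree $(n,n)$.

If two twists agree modulo $z^n$, their difference at order $n$ is a cocycle of the cobar complex of $Ua$. Its class lies in $\Lambda^2a$. When the class is zero, a gauge transformation $1+z^nu$ removes the difference \cite{Dr}, and $u$ can be taken of bidegree $(n,n)$. For $n=1$ the class is $r_0-r_0=0$. For $n\ge2$ the space $\Lambda^2a$ has no non-zero element of bidegree $(n,n)$. So $\cF_0$ and $\cF_0'$ are gauge equivalent, and they define isomorphic Hopf algebras. \qed

\section{Quantum contractions to the null-plane algebra}

We now consider all $r$--matrices. Fix any norm on $\Lambda^2(h\oplus p)$ and define
\begin{equation}
D_d(\lambda)=\inf\{\,|r-r_0|:\ r\mbox{ is an $r$--matrix of }g_\lambda\}.
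\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between positive constants as $\lambda\to0$.

\begin{proposition}{\bf (Triangular contractions)}
The bivector $r_0$ is a limit of triangular $r$--matrices of $g_\lambda$ as $\lambda\to0^-$ for every $d\ge2$. It is such a limit as $\lambda\to0^+$ if and only if $d\in\{2,3,5\}$.
\end{proposition}

\begin{proposition}{\bf (The optimal rate of contraction)}
For $d=2,3$ one has $D_d(\lambda)=0$. For $d\ge4$,
$$D_d(\lambda)\asymp\begin{cases}|\lambda|^{1/2}&\mbox{if $\lambda<0$, or if $\lambda>0$ and $d=5$},\\ \lambda^{1/3}&\mbox{if $\lambda>0$ and $d\ne5$}.\end{cases}$$
\end{proposition}

\noindent{\bf Table I.} Curved versions of the null-plane deformation. The sign \si\ indicates that a triangular version exists.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Lie algebra & $d$ & Triangular & Order of $D_d(\lambda)$\\ \hline
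$so(d-1,2)$, $so(d,1)$ & $2,3$ & \si & $0$\\ \hline
$so(d-1,2)$ & $\ge4$ & \si & $|\lambda|^{1/2}$\\ \hline
$so(5,1)$ & $5$ & \si & $\lambda^{1/2}$\\ \hline
$so(d,1)$ & $4$ or $\ge6$ & & $\lambda^{1/3}$\\ \hline
\end{tabular}
\end{center}

For $d\ge4$ the space $\Lambda^2(h\oplus p)$ contains no Lorentz invariant. The map from $r$ to its cocommutator is therefore uniformly injective for small $\lambda$. Hence Proposition 4 also holds for the distance between cocommutators. Every deformation of $Ug_\lambda$ over $\R[[z]]$ has a cocommutator, so we obtain two consequences:
\begin{itemize}
\item For $d=4$ or $d\ge6$, no family of quantum de Sitter algebras with the null-plane limit has a cocommutator that is differentiable in $\eta$ at $\eta=0$. Even H\"older continuity with exponent greater than $2/3$ is impossible.
\item For $d\ge4$, and for either sign of $\lambda$, no such family is differentiable in $\lambda$.
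\end{itemize}

The proofs use the Montgomery--Samelson--Borel classification \cite{MS}. It lists the compact connected subgroups of $SO(n)$ that are transitive on $S^{n-1}$:
$$SO(n),\ U(\tfrac n2),\ SU(\tfrac n2),\ Sp(\tfrac n4),\ Sp(\tfrac n4)U(1),\ Sp(\tfrac n4)Sp(1),\ G_2,\ Spin(7),\ Spin(9).$$
The last three occur for $n=7,8,16$. Call a subalgebra of $so(n)$ {\it transitive} if it has an open orbit on the sphere. Taking the closure of its group does not change the derived algebra, and the centres in the list have dimension at most one. So every transitive subalgebra is on the list. Inspection gives the following facts.
\begin{itemize}
\item[(T1)] An ideal of a transitive subalgebra is either transitive or has zero isotropy at every point.
\item[(T2)] The transitive subalgebras with Abelian isotropy are $so(2)$, $so(3)$, and $su(2),u(2)\subset so(4)$. Their isotropy algebras have dimensions $0,1,0,1$.
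\item[(T3)] For $n\ge3$, the derived algebra of a transitive subalgebra is transitive.
\end{itemize}

\subsection{Triangular $r$--matrices: proof of Proposition 3}

Existence is Proposition 1. For the converse, note that $r_0$ has rank $2(m+1)$ and that rank cannot increase in a limit. It is enough to prove that a triangular $r$--matrix of $g_1$ with rank at least $2(m+1)$ forces $m\in\{0,1,3\}$.

The image $f$ of such an $r$ is a subalgebra, and $\omega=r^{-1}$ is a non-degenerate 2--cocycle on it \cite{Dr}. A reductive algebra with a non-degenerate 2--cocycle is Abelian. Indeed, the cocycle pairs the semisimple part trivially with the centre, and on the semisimple part it is a coboundary, hence degenerate.

Suppose that $f$ preserves no null line in $\R^{d,1}$. Then all its invariant subspaces are non-degenerate, so it acts completely reducibly. It is then reductive, hence Abelian, and it consists of semisimple elements. So $\dim f\le(m+3)/2$, which is too small. We may therefore assume $f\subset V_0\oplus V_+$.

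If $f\subset so(m+1)\oplus V_+$, then $f$ is unimodular. A unimodular Lie algebra with a non-degenerate 2--cocycle is solvable \cite{Chu}. So the image of $f$ in $so(m+1)$ is Abelian and $\dim f\le\frac32(m+1)$. This is again too small.

Otherwise the image of $f$ in the compact algebra $V_0=\R K\oplus so(m+1)$ has a central element $Z\in K+so(m+1)$. The eigenvalues of $\ad Z$ have real part $1$ on $V_+$ and $0$ on $V_0$. After a conjugation by $\exp V_+$ we may assume $Z\in f$. Then $f=f_0\oplus U$, where $f_0\subset V_0$, $U\subset V_+$ and $[Z,f_0]=0$. Put $k=\dim U$. If $k=0$, then $f$ is Abelian and too small, so $k\ge1$.

The cocycle identity with one argument equal to $Z$ gives
$$\omega(U,U)=0,\qquad \omega(X,Y)=\xi([X,Y])\quad(X\in f_0,\ Y\in U),$$
where $\xi=\omega(Z,(\ad Z)^{-1}\,\cdot\,)\in U^*$. By non-degeneracy, $X\mapsto\xi\cdot X$ maps $f_0$ onto $U^*$. Let $n_0$ be its kernel. Then
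$$\dim f=2k+\dim n_0,\qquad n_0\subset so(k-1)\oplus so(m+1-k).$$
The $\omega$--orthogonal of $U$ is $U\oplus n_0$, so $\omega$ is non-degenerate on $n_0$. Being compact, $n_0$ is Abelian, and its dimension is even.

The rotation parts of $f_0$ act transitively on the unit sphere of $U^*$. If $k\ge3$, so does $[f_0,f_0]$ by (T3). Its isotropy lies in $n_0$, so (T2) gives $k\le4$. With $j=m+1-k$ we get
$$2j\le\dim n_0\le1+j/2 .$$
Hence $j=0$, and $n_0=0$ by parity. This also excludes $k=3$, where the isotropy would be $so(2)$. Therefore $m+1\in\{1,2,4\}$. \qed

\subsection{Two lemmas on $so(d,1)$}

In this subsection $g=g_1$ and $m\ge2$. The first lemma follows an argument of Belavin and Drinfel'd \cite{BD}.

\begin{lemma}
Let $R$ be a skew solution of (\ref{op}) and let $\nu^2=\tau$. The sum $a\subset g_{\mathbb C}$ of the generalized eigenspaces of $R$ with eigenvalues other than $\pm\nu$ is Abelian. Moreover, $(g_{\mathbb C},[\ ,\ ]_R)$ is not simple.
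\end{lemma}

\pf By (\ref{op}), the maps $R_\pm=R\pm\nu$ are homomorphisms from $[\ ,\ ]_R$ to $[\ ,\ ]$. So they send $R$--invariant subalgebras to $R$--invariant subalgebras. Hence $a$, which equals $(R_+R_-)^ng_{\mathbb C}$ for large $n$, is a subalgebra.

It has an automorphism without eigenvalue $1$. For $\nu\ne0$ take $R_+R_-^{-1}$. For $\nu=0$ the map $R^{-1}$ is a derivation of $a$, and we take $\exp(\epsilon R^{-1})$ with $\epsilon$ small. Every automorphism of a non-zero complex semisimple Lie algebra fixes a non-zero vector \cite{BM}. So $a$ is solvable, and Lie's theorem gives $([a,a],a)=0$. The form is non-degenerate on $a$ because $R$ is skew. Thus $[a,a]=0$.

If $[\ ,\ ]_R$ were simple, each of $R_\pm$ would be zero or invertible. If one is zero, skewness gives $R=0$, and the bracket vanishes. If both are invertible, then $g_{\mathbb C}=a$ is Abelian. Both cases are impossible. \qed

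The next lemma is the key step. It assumes no bound on $R_k$ or on $A^k$.

\begin{lemma}
Let $R_k$ be skew solutions of (\ref{op}) with $\tau_k\to0$. Suppose there are linear maps $A^k:\R^m\to so(m)$ such that, uniformly for unit $x\in\R^m$,
\begin{equation}\label{hyp}
R_kP_-=-K+o(1),\quad R_kP_x=-E_x+o(1),\quad R_kF_x=P_x+A^k_x+o(1).
\end{equation}
Then $m=3$.
\end{lemma}

\pf We pass to subsequences whenever needed.

{\it Step 1: the limit of the graphs.} Give $g\oplus\theta g$ the bracket determined by $\theta^2=\tau_k$. By (\ref{op}), the graph $L_k=\{R_kx+\theta x\}$ is a subalgebra isomorphic to $(g,[\ ,\ ]_{R_k})$. It is Lagrangian for the pairing $(X,y)+(x,Y)$ of $X+\theta x$ with $Y+\theta y$. In the Grassmannian, $L_k$ converges to a Lagrangian subalgebra $L$ for the bracket with $\theta^2=0$.

Let $f$ be the projection of $L$ to $g$, which is a subalgebra. As in \cite{Sto},
\begin{equation}\label{L}
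L=\{X+\theta x:\ X\in f,\ (x,\cdot)|_f=\omega(X,\cdot)\}
\end{equation}
for a skew form $\omega$ on $f$. The closure of $L$ under brackets says that $\omega$ is a 2--cocycle.

By (\ref{hyp}), $L$ contains $-K+\theta P_-$ and $-E_x+\theta P_x$. The $m$--dimensional subspaces $\{P_x+A^k_x\}$ converge to some $l\subset so(m+1)$. If $P_{x_k}+A^k_{x_k}$ converges, then $x_k$ is bounded. So (\ref{hyp}) also gives $l\subset f$.

{\it Step 2: $f$ has a transitive symmetry group.} Let $G$ be the closed subgroup of $SO(m+1)$ that preserves $f$. We show that $G$ is transitive on the unit sphere of $V_+$.

Every point of this sphere is $\Ad(e^{u_0P_w})P_+$ for some unit $w\in\R^m$ and some $u_0\in[0,\pi]$. On $[0,u_0]$ solve
$$\dot b=b\,A^k_{x(u)},\qquad x(u)=b(u)^{-1}w,\qquad b(0)=1,$$
in the compact group $SO(m)$. The curve $c_k(u)=e^{uP_w}b(u)$ satisfies $c_k^{-1}\dot c_k=P_{x(u)}+A^k_{x(u)}$. Since $SO(m)$ fixes $P_+$, the element $c_k(u_0)$ sends $P_+$ to the chosen point.

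On $g\oplus\theta g$ solve
$$\dot\Phi=\Phi\,\ad\big(R_kF_{x(u)}+\theta F_{x(u)}\big),\qquad\Phi(0)=1 .$$
The generator lies in $L_k$, so $\Phi$ preserves $L_k$. Write $\Phi=\Psi\,\Ad\,c_k$. By (\ref{hyp}) the possibly unbounded term $A^k$ cancels, and
$$\dot\Psi=\Psi\,\ad\big(\theta\,\Ad(c_k)F_{x(u)}+o(1)\big).$$
The error is uniform because $c_k$ stays in a compact group. For $\theta^2=0$, any product of two operators of the form $\ad(\theta y)$ vanishes. So Gronwall's inequality gives $\Psi(u_0)\to1+\ad(\theta y)$ for some $y\in g$.

Let $c=\lim c_k(u_0)$. Then $(1+\ad(\theta y))\Ad\,c$ preserves $L$. Projecting to $g$, we see that $c\in G$. This proves the claim.

{\it Step 3: the shape of $f$.} Since $K\in f$, the algebra $f$ is graded by the weight. The transitive group $G$ acts irreducibly on $V_\pm$, and $E_x\in f$. Hence $V_+\subset f$, and $f\cap V_-$ is $0$ or $V_-$.

In the second case $f=g$ and $L\simeq g$. Simplicity over $\mathbb C$ is an open condition, because a limit of ideals of fixed dimension is an ideal. So the complexification of $L_k$ would be simple for large $k$, contrary to Lemma 2. Therefore
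$$f=\R K\oplus n\oplus V_+,\qquad l\subset n\subset so(m+1).$$
Here $n$ is an ideal of the Lie algebra of $G$, and $\dim n\ge m$. An algebra of dimension at least $m$ with zero isotropy on $S^m$ is transitive. So (T1) shows that $n$ is transitive. Its isotropy algebra at $P_+$ is $n_0=n\cap so(m)$.

{\it Step 4: the cocycle.} Put $\xi=(P_-,\cdot)$. By Step 1, $\omega(K,\cdot)=-\xi$. The cocycle identity with one argument equal to $K$ gives
$$\omega(V_+,V_+)=0,\qquad \omega(X,Y)=-\xi([X,Y])\quad(X\in\R K\oplus n,\ Y\in V_+).$$
So the $\omega$--orthogonal of $V_+$ in $f$ is $f'=n_0\oplus V_+$. Since $n$ is transitive, no non-zero element of $V_+$ is $\omega$--orthogonal to $f$. Note also that $(f,V_+)=0$, and that $(\ ,\ )$ is positive semidefinite on $f'$ with kernel $V_+$.

{\it Step 5: the spectrum.} The map $L\to g$, $X+\theta x\mapsto X-x$, is bijective. To see this, take an element of its kernel. By (\ref{L}), $(X,\cdot)=\omega(X,\cdot)$ on $f$. Testing on $V_+$ gives $X\in f'$. Testing on $X$ gives $X\in V_+$. Then $\omega(X,f)=0$, so $X=0$.

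It follows that $R_k-1$ is invertible for large $k$, and that $T_k=R_k(R_k-1)^{-1}$ converges. The limit $T$ sends $Z\in g$ to the unique $X\in f$ with
\begin{equation}\label{T}
(X,\cdot)-\omega(X,\cdot)=(Z,\cdot)\quad\mbox{on }f .
\end{equation}
From (\ref{T}) we read off $Tg\subset f$, $Tf\subset f'$ and $TV_+=0$. If $Z\in f'$ and $TZ\in V_+$, then (\ref{T}) gives $(Z,f')=0$, so $Z\in V_+$. Thus $T$ is invertible on $f'/V_+$. The spectral subspace $I$ of $T$ for its non-zero eigenvalues is therefore a complement of $V_+$ in $f'$.

By continuity of spectral projections, $I=\lim I_k$. Here $I_k$ is the spectral subspace of $R_k$ for the eigenvalues of modulus greater than a small fixed constant; the remaining eigenvalues tend to zero. Since $\tau_k\to0$, Lemma 2 shows that $I_k$ is Abelian. Its dimension is even, because the spectrum of a skew operator is symmetric under change of sign.

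Hence $n_0\simeq f'/V_+\simeq I$ is Abelian and of even dimension. By (T2) and $m\ge2$, we conclude that $n=su(2)$ and $m=3$. \qed

\subsection{Arbitrary $r$--matrices: proof of Proposition 4}

For $d\le3$, Proposition 1 shows that $r_0$ is an $r$--matrix of every $g_\lambda$. From now on $m\ge2$.

\medskip
\noindent{\it Upper bounds.} Proposition 1 gives $D_d=O(\eta)$ for $\lambda<0$, and also for $\lambda>0$ when $d=5$.

For $\lambda>0$ and general $d$ we boost a standard $r$--matrix. In $g_1$ take $v=(e_++e_-)/\sqrt2$ and $H=\alpha P_v+H'$. Here $H'\in so(m)$ has $\lfloor m/2\rfloor$ distinct positive rotation angles, and $\alpha$ exceeds all of them. The centralizer of $H$ is a Cartan subalgebra, and $\ad H$ has imaginary spectrum. Let $R$ vanish on the centralizer, and let it equal $\pm i$ where $\ad H$ has eigenvalue in $\pm i\R_{>0}$. This operator is real and skew, and it solves (\ref{op}) with $\tau=-1$.

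The kernel of $\ad P_v$ is $\R P_v\oplus so(v^\perp)$, with $so(v^\perp)\subset h$. On the orthogonal complement of this kernel, $R=\ad P_v$ by the choice of $\alpha$. Moreover $RP_v=0$, and $R$ preserves $so(v^\perp)$. So the corresponding $r$--matrix is $r_v+c'$ with $c'\in\Lambda^2h$.

Let $\psi_\epsilon$ be the automorphism that multiplies weight $w$ by $\epsilon^{-w}$. Apply $\psi_\epsilon$, pass to $g_\lambda$ by $P\to P/\eta$, and multiply by $\sqrt2\,\eta\epsilon$. The result is an $r$--matrix of $g_\lambda$:
\begin{equation}\label{boost}
r=r_0+\epsilon^2r_{e_-}+\sqrt2\,\eta\,\epsilon\,\psi_\epsilon(c').
\end{equation}
Bivectors have weight at most $2$, so $|r-r_0|=O(\epsilon^2+\eta/\epsilon)$. The choice $\epsilon=\eta^{1/3}$ gives $D_d=O(\lambda^{1/3})$.

\medskip
\noindent{\it The lower bound $|\lambda|^{1/2}$.} Let $r$ be an $r$--matrix of $g_\lambda$ with $\rho:=|r-r_0|\le1$. Following \cite{Zak}, write $r=a+b+c$, with $a\in\Lambda^2p$, $b\in p\wedge h$ and $c\in\Lambda^2h$. Then $a$, $b-r_0$ and $c$ are $O(\rho)$. The parts of (\ref{my}) with two, one and no factors $P$ are
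\begin{align}
\lb b,b\rb_0+2\lb a,c\rb_0+\lambda\lb a,a\rb_1&=t\,\Omega',\label{e2}\\
\lb b,c\rb_0+\lambda\lb a,b\rb_1&=0,\label{e1}\\
\lb c,c\rb_0+\lambda\lb b,b\rb_1&=t\lambda\,\Omega''.\label{e0}
\end{align}
Since $\lb r_0,r_0\rb_0=0$, equation (\ref{e2}) gives $t=O(\rho)$. Then (\ref{e0}) and (\ref{obs}) give $|\lambda|=O(\rho^2+|\lambda|\rho)$. Hence $D_d\ge\mathrm{const}\cdot|\lambda|^{1/2}$ for small $\lambda$.

\medskip
\noindent{\it The lower bound $\lambda^{1/3}$.} Suppose that it fails. Then there is a sequence $\lambda=\eta^2\to0^+$, with $r$--matrices such that $|r-r_0|=o(\eta^{2/3})$. Redefine $\rho=\max(|r-r_0|,\eta)$. Then
$$\kappa:=\rho^{3/2}/\eta\to0 .$$
We shall deduce that $m=3$.

Equation (\ref{e1}) gives $\lb r_0,c\rb_0=O(\rho^2)$. By (\ref{sch}),
$$\lb r_0,c\rb_0=K\wedge\ad_{P_+}c-P_+\wedge\ad_Kc+\sum_i\big(E_i\wedge\ad_{P_i}c-P_i\wedge\ad_{E_i}c\big).$$
Let $N_K$, $N_E$ and $N_F$ count the factors $K$, $E_i$ and $F_i$ in a basis monomial. By (\ref{br}), the terms above that contain $P_+$ add up to
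$$P_+\wedge\big(N_K-(N_E-N_F)+N_E\big)c=P_+\wedge(N_K+N_F)c .$$
So each coefficient of $c$ whose monomial contains $K$ or some $F_i$ is $O(\rho^2)$.

Put $s=\eta^{1/2}\rho^{-1/4}\le1$. Let $\phi:g_\lambda\to g_1$ be the isomorphism that multiplies each $P$ by $\eta$ and weight $w$ by $s^w$. Set $\hat r=(\eta s)^{-1}\phi(r)$. This is an $r$--matrix of $g_1$ with constant $t/s^2=O(\rho/s^2)=O(\kappa)$. In passing from $r$ to $\hat r$, a monomial of weight $w$ with $j$ factors $P$ is multiplied by $\eta^{j-1}s^{w-1}$. In particular $r_0$ is unchanged.

Consider the monomials of $\hat r-r_0$ that contain a factor $P_+$, $P_i$ or $E_i$. They all have $w\ge-1$, and their coefficients are bounded as follows:
\begin{center}
\begin{tabular}{ll}
monomials with $j\ge1$: & $O(\rho/s^2)=O(\kappa)$;\\
$E_i\wedge E_j$: & $O(\rho s/\eta)=O(\kappa^{1/2})$;\\
$E_i\wedge K$ and $E_i\wedge F_j$: & $O(\rho^2/(\eta s))=O(\kappa^{3/2})$.
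\end{tabular}
\end{center}
The only ones left are the terms $E\wedge J$, which we write as $\sum E_i\wedge A_{e_i}$.

All other monomials are built from $K$, $J_{ij}$, $F_i$ and $P_-$. These generators are orthogonal to $P_-$, $P_x$ and $F_x$, so they do not affect the value of the operator of $\hat r$ on those vectors. Thus (\ref{hyp}) holds, and Lemma 3 gives $m=3$. \qed

\section{Kinematical and conformal realizations}

\subsection{Null-plane de Sitter and anti-de Sitter algebras}

For $d=3$, the generators $(D,J,P_1,P_2,C_1,C_2)$ of \cite{BHOS} are our $(K,-P_1,E_1,P_+,2F_1,2P_-)$, and $\mu_1=-\lambda$. Their $r$--matrix $J\wedge P_1+D\wedge P_2$ is $r_0$. In case (a), formula (\ref{cop}) says that
$$\Delta Q=Q_{(2)}Q_{(1)},$$
with $Q$ as in (\ref{Q}). For $d=3$ the algebra containing $Q$ is commutative, so both components of $\log Q$ are primitive. This accounts for the two primitive generators found in \cite{BHOS}.

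For $d=5$, the same formula is multiplication of quaternions. The $(4+1)$ quantum de Sitter algebra has
$$r=K\wedge P_++\sum_iE_i\wedge P_i-\frac\eta2\sum_{i,j,k}\varepsilon_{ijk}\,E_i\wedge J_{jk},$$
and its coproduct on $V_+$ is
\begin{align*}
\Delta P_+&=P_+\otimes1+1\otimes P_++z\Big(P_+\otimes P_+-\eta^2\sum_iE_i\otimes E_i\Big),\\
\Delta E_i&=E_i\otimes1+1\otimes E_i+z\Big(P_+\otimes E_i+E_i\otimes P_+-\eta\sum_{j,k}\varepsilon_{ijk}E_j\otimes E_k\Big).
\end{align*}

In the anti-de Sitter case, (\ref{cop}) gives in every dimension
$$\Delta\Pi=\Pi\otimes\Pi,\qquad\Delta N=N\otimes N,\qquad\Delta E_i=E_i\otimes\sqrt N+\Pi\otimes E_i\quad(i\ge2).$$
For $d=4$ the $r$--matrix is that of \cite{BLT}.

The $(3+1)$ de Sitter algebra has no analogue of these structures. There the optimal family (\ref{boost}) is, for a suitable orientation,
$$r=r_0+\eta^{2/3}r_{e_-}+\frac{\eta^{2/3}}{\sqrt2}\,(E_1-\eta^{2/3}F_1)\wedge(E_2-\eta^{2/3}F_2).$$
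It is a standard $r$--matrix of space-like type, whose preferred direction $e_++\eta^{2/3}e_-$ approaches the light cone as the radius grows.

\subsection{Conformal algebras in $d-1$ dimensions}

For $\lambda\neq0$, regard $K$ as the dilation and $V_+$ as the translations. Then $g_\lambda$ is the conformal algebra of $(d-1)$--dimensional Euclidean space if $\lambda>0$, and of Minkowski space if $\lambda<0$.

Multiplying the brackets $[V_+,V_-]$ by $\mu$ gives a graded contraction $g_{\lambda,\mu}$. For $d=3$ it is the algebra $g_{(-\lambda,\mu,1)}$ of \cite{BHOS}. The twists (\ref{Fa}) and (\ref{Fb}) involve only $V_0\oplus V_+$, whose brackets do not depend on $\mu$. They therefore quantize $g_{\lambda,\mu}$ for every $\mu$, with the Weyl algebra $V_0\oplus V_+$ as a Hopf subalgebra. In this way the whole two-parameter family of \cite{BHOS} extends to all $d$ when $\lambda\le0$, and to $d=5$ when $\lambda>0$.

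\section{Concluding remarks}

The null-plane deformation is compatible with a negative cosmological constant in any dimension. With a positive one, it extends in a triangular way, or smoothly in the inverse radius, only if the transverse sphere $S^{d-2}$ is a group. This happens for $d=2,3,5$. Proposition 3 rests on a bound for the rank, so it applies to any way of contracting an $r$--matrix of $so(d,1)$ to $r_0$. Proposition 4 refers to the usual flat limit $g_\lambda\to g_0$.

The argument depends on the transverse space being Euclidean, and we have not treated other signatures. Nor have we written out the Hopf algebra that quantizes the non-triangular family (\ref{boost}). In $3+1$ dimensions that Hopf algebra is the natural candidate for a light-like deformation with positive cosmological constant. By Proposition 4, the fractional power of the radius in its first order cannot be avoided.

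\end{document}
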